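\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\m}{\boldsymbol m}
\newcommand{\e}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HJ}{\mathcal H^1\llcorner J_u}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Bimerons of large degree]{The conformal limit for bimerons of large degree: walls and chains in easy-plane chiral magnets}
\author{Claude}
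\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the conformal limit $\sigma\to0$ of the easy-plane chiral energy
\[
E_\sigma(\m)=\int_{\R^2}\Big(\frac12|\nabla\m|^2+\sigma^2\,\m\cdot\nabla\times\m+\sigma^2m_3^2\Big)dx
\]
for maps $\m\colon\R^2\to\Sp^2$ of arbitrary degree $\pm N$. Uniformly in $N\ge1$, the least energy is $4\pi N-G(\sigma^2N)+o(\sigma^2N)$, where $G$ is given by an explicit free discontinuity problem for $\Sp^1$-valued maps. In particular, the optimal constant in the topological energy bound is $4\pi-2\pi\sigma^2+o(\sigma^2)$. When $\sigma^2N$ is of order one, the bimerons condense on walls. When $\sigma^2N\to\infty$ they crystallize: all but $o(N)$ of them lie in long pieces of one explicit periodic chain. Minimizers exist in each of these regimes. The proofs rest on a family of entropies for almost holomorphic maps.
\end{abstract}

\maketitle

\section{Introduction}

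\subsection{Energy functional and topological degree}

A thin ferromagnetic film with easy-plane anisotropy and Dzyaloshinskii--Moriya interaction (DMI) is described by a map $\m\colon\R^2\to\Sp^2$ with energy
\begin{gather*}
E_\sigma(\m)=D(\m)+\sigma^2\big(A(\m)+H(\m)\big),\\
D(\m)=\frac12\int_{\R^2}|\nabla\m|^2dx,\qquad A(\m)=\int_{\R^2}m_3^2\,dx,\\
H(\m)=\int_{\R^2}h\,dx,\qquad h=2m_3(\partial_1m_2-\partial_2m_1).
\end{gather*}
The density $h$ differs from $\m\cdot\nabla\times\m$ by a divergence. Let $\W$ be the set of $\m\in H^1_\loc(\R^2;\Sp^2)$ with $D(\m)+A(\m)<\infty$, and let $\W_q$ be the subset on which the degree
\[
Q(\m)=\frac1{4\pi}\int_{\R^2}\m\cdot\partial_1\m\times\partial_2\m\,dx\in\Z
\]
equals $q$. Our subject is the least energy
\[
I_\sigma(N)=\inf_{\W_{-N}}E_\sigma,\qquad 0<\sigma\ll1,
\]
and the maps which approach it. Deng, Ignat and Lamy \cite{DIL} treated $N=1$. They showed that minimizers, called \emph{bimerons}, exist and are close to M\"obius maps, and that
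\begin{equation}\label{eq:DIL}
I_\sigma(1)=4\pi-(2\pi+o(1))\frac{\sigma^2}{\ln(1/\sigma^2)}.
\end{equation}
Simulations show that bimerons gather into clusters of high degree \cite{Li}. We ask how much energy a large cluster gains, and what it looks like.

\subsection{Symmetries}

The dilation $\mathfrak D_\rho\m(x)=\m(x/\rho)$ preserves $D$ and $Q$, and multiplies $H$ by $\rho$ and $A$ by $\rho^2$. Translations preserve all four quantities. So do the corotations $\mathfrak R_\phi\m(x)=R_\phi\m(e^{-i\phi}x)$, where $R_\phi$ is the rotation by $\phi$ about $\mathbf e_3$. Changing $\m$ into $-\m$ gives $I_\sigma(-N)=I_\sigma(N)$.

\subsection{Large degrees: heuristic description}

Identify $\R^2$ with $\C$, and write $\m=\Phi(w)$, where
\[
\Phi(w)=\Big(\frac{2w}{1+|w|^2},\frac{|w|^2-1}{|w|^2+1}\Big).
\]
For small $\sigma$ the function $w$ should be almost meromorphic. The logarithm in \eqref{eq:DIL} is caused by the slow decay of $m_3$ for a M\"obius map. If bimerons are lined up, their tails cancel. Consider the \emph{chain}
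\begin{equation}\label{eq:chain}
\m_*(z)=\Phi\Big(i\tan\frac z2\Big)=\Big(-\tanh x_2,\ \frac{\sin x_1}{\cosh x_2},\ -\frac{\cos x_1}{\cosh x_2}\Big).
\end{equation}
Each period contains one vortex and one antivortex, and contributes $Q=-1$, $D=4\pi$, $A=2\pi$ and $H=-4\pi$. The gain per unit degree is $2\pi\sigma^2$, without any logarithm.

On the other hand, the two sides of the chain are magnetized in opposite directions. Ending the chain should therefore cost an exchange energy of order at least one. This suggests that the relevant parameter is
\[
\nu=\sigma^2N.
\]
At the length scale $1/\sigma^2$ one expects an in-plane magnetization with walls, across which it turns by an angle that may be smaller than $\pi$.

\subsection{Functional framework and precise statements}

We identify $\Sp^1\subset\C$ with the equator of $\Sp^2$. For $u\in SBV_\loc(\R^2;\Sp^1)$ we denote by $\nabla u$ the approximate gradient, by $J_u$ the jump set, by $n$ its normal and by $[u]=u^+-u^-$ the jump \cite{AFP}. Define
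\begin{equation}\label{eq:gamma}
\gamma(t)=t\,\sqrt{\frac{\ln(4/t^2)}{4-t^2}}\quad(0<t<2),\qquad\gamma(0)=0,\quad\gamma(2)=1,
\end{equation}
and
\begin{gather*}
D_0(u)=\frac12\int_{\R^2}|\nabla u|^2dx,\qquad
\Gamma(u)=\int_{J_u}\gamma(|[u]|)\,d\mathcal H^1,\\
H_0(u)=-\int_{J_u}n\wedge[u]\,d\mathcal H^1,\qquad n\wedge[u]=\im(\bar n[u]).
\end{gather*}
Let $\mathcal X$ be the set of such $u$ with $D_0(u)+\Gamma(u)<\infty$. We shall see that $|H_0|\le2\Gamma$. For $\nu>0$ the limit problem is
\[
\F_\nu(u)=D_0(u)+\frac{\Gamma(u)^2}{2\pi\nu}+H_0(u),\qquad G(\nu)=-\inf_{\mathcal X}\F_\nu .
\]

\begin{theorem}\label{t:energy}
For every $\nu>0$ the functional $\F_\nu$ has a minimizer. The function $G$ is convex, and $G(\nu)/\nu$ increases strictly from $0$ to $2\pi$ on $(0,\infty)$. Moreover,
\begin{equation}\label{eq:main}
\lim_{\sigma\to0}\ \sup_{N\ge1}\ \frac{\big|I_\sigma(N)-4\pi N+G(\sigma^2N)\big|}{\sigma^2N}=0 .
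\end{equation}
In particular,
\begin{equation}\label{eq:sharp}
\inf_{\m\in\W,\ Q(\m)\ne0}\ \frac{E_\sigma(\m)}{|Q(\m)|}=4\pi-2\pi\sigma^2+o(\sigma^2).
\end{equation}
\end{theorem}

The next result describes minimizers, and more generally almost minimizers. No symmetry or periodicity is assumed.

\begin{theorem}\label{t:shape}
Let $\sigma_k\to0$ and $\sigma_k^2N_k\to\nu\in(0,\infty]$. Let $\m_k\in\W_{-N_k}$ satisfy $E_{\sigma_k}(\m_k)\le I_{\sigma_k}(N_k)+o(\sigma_k^2N_k)$.
\begin{enumerate}
\item[(i)] Suppose $\nu<\infty$. Up to translations and a subsequence, the maps $\tilde\m_k(x)=\m_k(x/\sigma_k^2)$ converge in $L^1_\loc$ to a minimizer $u$ of $\F_\nu$, and
\[
\frac{|\nabla\tilde\m_k|^2}{8\pi N_k}\,dx\longrightarrow\frac{\gamma(|[u]|)}{\Gamma(u)}\,\HJ\qquad\text{narrowly.}
\]
\item[(ii)] Suppose $\nu=\infty$, and fix $R,\delta>0$. There are at least $(1-o(1))N_k$ points $a\in\R^2$, at mutual distances at least $1$, such that
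\begin{equation}\label{eq:site}
\min_{\phi\in\R}\|\m_k(a+\cdot)-\mathfrak R_\phi\m_*\|_{H^1(B_R)}<\delta .
\end{equation}
\end{enumerate}
\end{theorem}

All these regimes contain true minimizers.

\begin{theorem}\label{t:exist}
Let $\nu\in(0,\infty]$. For all small $\sigma$ there is a degree $N_\sigma$ for which $I_\sigma(N_\sigma)$ is attained, such that $\sigma^2N_\sigma\to\nu$ as $\sigma\to0$.
\end{theorem}

\begin{rem}
We do not prove that $I_\sigma(N)$ is attained for every $N$, nor that the walls form a single segment. When $\sigma^2N\to0$, formula \eqref{eq:main} says only that the gain is $o(\sigma^2N)$, so for $N=1$ it is weaker than \eqref{eq:DIL}.
\end{rem}

\subsection{Comparison with earlier work}

\noindent\textbf{Unit degree.} The analysis of \cite{DIL}, like that of skyrmions in \cite{BMS}, starts from a stability estimate for M\"obius maps. Bacho and Melcher \cite{BM} study unit degree on the disk and the torus, and obtain bimerons on the plane as limits. Stability estimates in higher degree carry a logarithmic loss and must allow several scales \cite{Rup}. Here the degree diverges, and no such estimate is used.

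\smallskip\noindent\textbf{Energy per unit degree.} The coercivity bounds in \cite{DIL,BM} show that the left-hand side of \eqref{eq:sharp} is at least $4\pi-C\sigma^2$. Distant copies of a bimeron give the upper bound \eqref{eq:DIL}. Theorem~\ref{t:energy} closes this logarithmic gap and finds the constant.

\smallskip\noindent\textbf{Skyrmions of higher degree.} For easy-axis anisotropy, minimizers of higher degree in bounded domains are constructed in \cite{MSS}. For a particular potential with a single vacuum, the least energy in each degree is computed in \cite{IMRS}; in the favored sign it is that of separated unit skyrmions. Walls with a continuum of angles reflect the circle of vacua in our model.

\smallskip\noindent\textbf{Cross-tie walls.} The pattern \eqref{eq:chain} is a cross-tie wall. Metlov \cite{Met} proposed a meromorphic ansatz of this kind for nonchiral films. In that setting cross-ties are selected by the stray field; see \cite{ARS} for optimality results. Our model has no stray field.

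\subsection{Proof ideas}

\begin{itemize}
\item If $\partial_wF$ vanishes on the equator, then $\partial_z[F(\m)]$ is controlled by the anisotropy and the degree, up to the defect of holomorphy. We call such $F$ entropies, after those of the Aviles--Giga problem \cite{JK,DKMO}. An almost holomorphic map of large degree covers the sphere evenly. This turns the choice of $F$ into a Hilbert space problem, whose solution is $\gamma$.
\item On holomorphic maps the DMI density is a divergence, a fact related to the Bogomol'nyi structures of \cite{DM,BRS}. Its flux is an entropy. Sharpness of \eqref{eq:sharp} then reduces to $t\le2\gamma(t)$, and the chain corresponds to the equality case $t=2$.
\item The upper bound is a Cauchy integral which replaces each jump by a row of zeros and poles. It requires no gluing at junctions.
\item To pass from bounded windows to the plane we average over their centers, in the spirit of \cite{AM,SS}.
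\end{itemize}

\subsection{Plan of the article}

Entropies are constructed in \S\ref{s:ent}, and \S\ref{s:dmi} contains the basic facts about the DMI term and about $G$. The upper and lower bounds for finite $\nu$ are proved in \S\ref{s:up} and \S\ref{s:low}. The case $\nu=\infty$ occupies \S\ref{s:chain}. In \S\ref{s:exist} we deduce the three theorems.

\section{A family of entropies}\label{s:ent}

For $\m=\Phi(w)$ we set
\[
\partial^\pm\m=\tfrac12(\partial_1\m\pm\m\times\partial_2\m),\qquad e_\pm=|\partial^\pm\m|^2 .
\]
Then $\partial^+\m=d\Phi(w)w_z$ and $\partial^-\m=d\Phi(w)w_{\bar z}$, and
\begin{equation}\label{eq:epm}
e_++e_-=\tfrac12|\nabla\m|^2,\qquad e_+-e_-=-\m\cdot\partial_1\m\times\partial_2\m .
\end{equation}
Hence $D=4\pi N+2\int e_-$ on $\W_{-N}$. We regard a function $F\colon\Sp^2\to\C$ also as a function of $w$, so that
\begin{equation}\label{eq:cr}
\partial_z[F(\m)]=F_ww_z+F_{\bar w}\overline{w_{\bar z}} .
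\end{equation}
The two terms on the right do not depend on the holomorphic chart. They are linear in $\partial^+\m$ and $\partial^-\m$ respectively, with coefficients bounded by $|dF(\m)|$. In particular they make sense for all $\m\in H^1_\loc$.

An \emph{entropy} is a function $F\in C^2(\Sp^2;\C)$ with $F_w=0$ on $\Sp^1$. Let $f$ be its trace on $\Sp^1$, and $\dot f$ the derivative of $f$ with respect to the angle. Then
\begin{equation}\label{eq:ent}
|F_ww_z|\le C_F|m_3|\sqrt{e_+},\qquad \dot f(p)=-i\bar p\,F_{\bar w}(p)\quad(p\in\Sp^1).
\end{equation}
For a trigonometric polynomial $f(p)=\sum_{\ell\ne0}c_\ell p^\ell$ we define
\[
\|f\|^2=\frac12\sum_{\ell\neq0}\frac{|c_\ell|^2}{a_{|\ell|}},\qquad
a_\ell=\int_0^1\Big(\frac{1-s}{1+s}\Big)^2s^{\ell-1}ds .
\]

\begin{lem}\label{l:ent}
Every such $f$ is the trace of an entropy $F^f$ with $F^f_w=m_3^2K_f(w)$, where
\[
K_f=\sum_{\ell\ge1}\frac{c_\ell}{a_\ell}w^{\ell-1}\ \text{ if }|w|<1,\qquad
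K_f=-\sum_{\ell\ge1}\frac{c_{-\ell}}{a_\ell}w^{-\ell-1}\ \text{ if }|w|>1 .
\]
Moreover $m_3^2|K_fw_z|^2=\beta_f(\m)e_+$, where $\beta_f\in C^1(\Sp^2)$ has mean value $\|f\|^2/2$.
\end{lem}

\begin{proof}
For $\ell\ge1$ put
\[
F_\ell(w)=\frac{1}{a_\ell\,\bar w^{\ell}}\int_0^{\min(|w|^2,1)}\Big(\frac{1-s}{1+s}\Big)^2s^{\ell-1}ds,\qquad F_{-\ell}(w)=F_\ell(1/w).
\]
These functions are smooth at both poles. They are $C^2$ across the equator, because the integrand has a double zero at $s=1$. The trace of $F_{\pm\ell}$ is $p^{\pm\ell}$, and $F^f=\sum c_\ell F_\ell$ has the stated derivative. The function $\beta_f=m_3^2|K_f|^2(1+|w|^2)^2/4$ is smooth on each closed hemisphere and vanishes to second order on the equator. By orthogonality of the powers of $w$,
\[
\int_{\Sp^2}\beta_f=\int_\C\Phi_3^2|K_f|^2=\pi\sum_{\ell\ne0}\frac{|c_\ell|^2}{a_{|\ell|}}=2\pi\|f\|^2 .\qedhere
\]
\end{proof}

\begin{lem}\label{l:gamma}
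For $p,q\in\Sp^1$,
\begin{gather}
\gamma(|p-q|)^2=\sum_{\ell\ge1}a_\ell|p^\ell-q^\ell|^2=\frac1{2\pi}\int_\C\Phi_3(w)^2\Big|\frac1{w-p}-\frac1{w-q}\Big|^2,\label{eq:g1}\\
\sup_{\|f\|\le1}|f(p)-f(q)|=2\gamma(|p-q|),\qquad \sup_{\|f\|\le1}|\dot f(p)|=\infty .\label{eq:g2}
\end{gather}
In particular $\gamma(|p-q|)$ is a distance on $\Sp^1$. The function $\gamma$ is increasing, $\gamma(t)/t$ is decreasing, and $t\le2\gamma(t)$ with equality only for $t\in\{0,2\}$.
\end{lem}

\begin{proof}
Let $t=|p-q|>0$. Summing geometric series gives
\[
\sum_{\ell\ge1}s^{\ell-1}|p^\ell-q^\ell|^2=\frac{(1+s)t^2}{(1-s)\big((1-s)^2+st^2\big)} .
\]
With $r=(1-s)/(1+s)$ we obtain
\[
\sum_{\ell\ge1}a_\ell|p^\ell-q^\ell|^2=\int_0^1\frac{2rt^2\,dr}{4r^2+(1-r^2)t^2}=\gamma(t)^2 .
\]
The last sentence of the lemma can be read off this integral. The second equality in \eqref{eq:g1} follows by expanding in powers of $w$ for $|w|<1$ and of $1/w$ for $|w|>1$. By the Cauchy--Schwarz inequality, the squares of the suprema in \eqref{eq:g2} are $4\gamma(t)^2$ and $4\sum\ell^2a_\ell$. The latter sum diverges, since $a_\ell\ge1/(2\ell(\ell+1)(\ell+2))$.
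\end{proof}

The next estimate expresses the even covering of the sphere.

\begin{lem}\label{l:equi}
Let $\beta\in C^1(\Sp^2)$ have mean value $\bar\beta$. For $\m\in H^1_\loc(\Omega;\Sp^2)$, $\chi\in C^\infty_c(\Omega)$ and $p\in\Sp^2$,
\[
\Big|\int\chi\,(\beta(\m)-\bar\beta)(e_+-e_-)\Big|\le C_\beta\int|\nabla\chi|\,|\m-p|\,|\nabla\m| .
\]
\end{lem}

\begin{proof}
Solving a Poisson equation, write $(\beta-\bar\beta)\,\mathrm{vol}_{\Sp^2}=d\omega$ with $\omega$ of class $C^1$. Subtracting the differential of a linear function, we may assume $\omega(p)=0$. By \eqref{eq:epm} the left-hand side equals $|\int d\chi\wedge\m^*\omega|$. The integration by parts is justified by the local density of smooth $\Sp^2$-valued maps in $H^1$ in two dimensions.
\end{proof}

\section{DMI energy and the limit problem}\label{s:dmi}

For complex-valued $v$ we have $\curl v=2\im\partial_zv$. Let $m'=m_1+im_2$. The function
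\[
F^0=(1-m_3)m'=\frac{4w}{(1+|w|^2)^2}
\]
satisfies $F^0_w=-2m_3\,\partial_wm'$. It is therefore an entropy, with trace $f(p)=p$. From $h=4m_3\im\partial_zm'$ and \eqref{eq:cr} we get
\begin{align}
h&=-2\im(F^0_ww_z)+O(|m_3|\sqrt{e_-}),\label{eq:h1}\\
h&=-\curl F^0(\m)-\frac{8\im(w^2\,\overline{w_{\bar z}})}{(1+|w|^2)^2}.\label{eq:h2}
\end{align}
The last term of \eqref{eq:h2} is bounded by $4\sqrt{e_-}$.

It is convenient to rescale. For $\e=\sigma^2$ and $\m\in\W_{-N}$,
\begin{equation}\label{eq:resc}
E_\sigma(\m)-4\pi N=\E_\e(\mathfrak D_\e\m),\qquad \E_\e=2\int e_-+\frac A\e+H .
\end{equation}
We also use the density
\[
g_\e=\frac{m_3^2}\e+\frac\e2e_+ .
\]
Since $|h|\le4|m_3|\sqrt{e_++e_-}$, we have $|H|\le4\sqrt{AD}$. This gives
\begin{gather}
I_\sigma(N)\ge4\pi(1-4\sigma^2)|N|,\label{eq:crude}\\
\int(g_\e+e_-)\le2\E_\e(\m)+C\e N\qquad(\m\in\W_{-N},\ N\ge0,\ \e\le\tfrac1{16}).\label{eq:apriori}
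\end{gather}

By the cut-off construction in the proof of \cite[Proposition~6.1]{DIL}, a map in $\W_q$ can be modified outside an arbitrarily large ball so that it becomes constant near infinity, keeps its degree, and changes its energy arbitrarily little. After a corotation two such maps have the same constant, and they can be placed side by side. Together with \eqref{eq:DIL}, this shows that for small $\sigma$
\begin{equation}\label{eq:sub}
I_\sigma(N_1+N_2)\le I_\sigma(N_1)+I_\sigma(N_2),\qquad I_\sigma(N)<4\pi|N|\quad(N\ne0).
\end{equation}

\begin{lem}\label{l:G}
The function $G$ is convex and positive. The ratio $G(\nu)/\nu$ is nondecreasing and tends to $2\pi$ as $\nu\to\infty$. If $\F_{\nu'}$ has a minimizer, then $G(\nu)/\nu>G(\nu')/\nu'$ for all $\nu>\nu'$.
\end{lem}

\begin{proof}
If $\Gamma(u)=0$ then $\F_\nu(u)\ge0$. If $\Gamma(u)>0$, the supremum of $-\F_\nu$ over the dilations of $\pm u$ is
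\begin{equation}\label{eq:Gsup}
\frac{\pi\nu}2\,\frac{H_0(u)^2}{\Gamma(u)^2}-D_0(u).
\end{equation}
Take $u=i\exp(it\,\mathrm{sgn}(x_2)\eta(x))$, where $\eta\in C_c^\infty(\R^2;[0,1])$, $\eta(0)>0$ and $0<t\le\pi/2$. Then $n\wedge[u]=|[u]|=2\sin(t\eta)$ on $\{x_2=0\}$. For small $t$, \eqref{eq:Gsup} is at least $c\nu/|\ln t|-Ct^2>0$. So $G$ is positive and is the supremum of \eqref{eq:Gsup} over $u$. Convexity and monotonicity follow.

By Lemma~\ref{l:gamma} we have $|H_0|\le2\Gamma$, so $G(\nu)\le2\pi\nu$. For $t=\pi/2$ and $\eta(\cdot,0)$ close to the indicator function of an interval, $|H_0|/\Gamma$ is close to $2$. This gives the limit $2\pi$.

Let $u$ minimize $\F_{\nu'}$. Then $D_0(u)>0$. Otherwise $Du$ would be a finite measure, so that $u-c\in L^2(\R^2)$ for a constant $c$. Testing with dilated cut-off functions would give $H_0(u)=-\curl u(\R^2)=0$, contrary to $G(\nu')>0$. The last claim now follows from
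\[
\F_{\rho\nu'}(u(\cdot/\rho))=\rho\,\F_{\nu'}(u)-(\rho-1)D_0(u).\qedhere
\]
\end{proof}

\section{Energy upper bound}\label{s:up}

\begin{prop}\label{p:up}
If $\e_k\to0$ and $\e_kN_k\to\nu\in(0,\infty)$, then
\[
\limsup_{k\to\infty}\ \inf_{\W_{-N_k}}\E_{\e_k}\le-G(\nu).
\]
\end{prop}

We use the following case of a theorem of Conti, Focardi and Iurlano \cite[Theorem~1.1]{CFI}. Let $\gamma_0\colon[0,\infty)\to[0,\infty)$ be continuous, nondecreasing, subadditive, and zero only at $0$. Let $\Omega$ be a square, and let $\varphi\in SBV(\Omega)$ satisfy $\nabla\varphi\in L^2$ and $\int_{J_\varphi}\gamma_0(|[\varphi]|)\,d\mathcal H^1<\infty$. Then there are functions $\varphi_j$, each affine on the pieces of a finite decomposition into triangles, and bi-Lipschitz maps $\Theta_j$ of $\Omega$ converging to the identity in $W^{1,\infty}$, such that $\varphi_j\to\varphi$ in $L^1$, $\nabla\varphi_j\to\nabla\varphi$ in $L^2$ and, for a suitable orientation of the jump sets,
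\begin{equation}\label{eq:CFI}
\int_{J_\varphi\cup\Theta_j^{-1}(J_{\varphi_j})}\gamma_0\big(|[\varphi]-[\varphi_j]\circ\Theta_j|\big)\,d\mathcal H^1\to0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:up}]
\emph{Step 1: Reduction to polygonal walls.}
Call $u\in\mathcal X$ \emph{polygonal} if it is constant near infinity and there is a finite union $\Sigma$ of segments, meeting only at endpoints, with the following properties: $u\in W^{1,\infty}(\R^2\setminus\Sigma)$, and on each segment $u^+/u^-=e^{i\theta}$ with $\theta$ affine and $0\le\theta\le2\pi$. We claim that the infimum of $\F_\nu$ over polygonal maps is $-G(\nu)$.

Let $u\in\mathcal X$, let $\eta>0$ be small, and put $\Omega_R=(-R,R)^2$. Choose $R\ge1$ so that the part of $D_0(u)+\Gamma(u)$ outside $\Omega_{R/2}$ is less than $\eta$. On $\Omega_{2R}$ we can write $u=e^{i\varphi}$ with $\varphi\in BV$ \cite{DI}, and $\varphi\in SBV$ by the chain rule. Take $\gamma_0(s)=\gamma(\min(s,2))$, which is admissible by Lemma~\ref{l:gamma}. Where $|[\varphi]|\le\pi$ we have $\gamma_0(|[\varphi]|)\le2\gamma(|[u]|)$, and the rest of $J_\varphi$ has finite length. So the theorem applies.

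The maps $u_j=e^{i\varphi_j}$ satisfy $u_j\to u$ in $L^1$ and $\nabla u_j\to\nabla u$ in $L^2$. Hence the jump part of $\curl u_j$ converges to that of $\curl u$ in distributions. The function $s\mapsto\gamma(|e^{is}-1|)$ has modulus of continuity $\gamma_0$. By \eqref{eq:CFI}, the measures defining $\Gamma(u_j)$ converge narrowly in $\Omega_{2R}$ to the one defining $\Gamma(u)$.

For large $j$, the coarea formula now gives $r\in(R,2R)$ such that $\partial\Omega_r$ crosses the edges transversally, avoids the vertices, and
\[
r\int_{\partial\Omega_r}|\nabla u_j|^2\,d\mathcal H^1+r\sum_{\partial\Omega_r\cap J_{u_j}}\gamma(|[u_j]|)\le C\eta .
\]
Thus $u_j=pe^{i\psi}$ on $\partial\Omega_r$, with $p\in\Sp^1$ and $\psi$ piecewise affine, $|\psi|\le C\sqrt\eta$. Keep $u_j$ in $\Omega_r$, and give it the value $p\exp(i(2-s)_+\psi(x))$ at $sx$, for $x\in\partial\Omega_r$ and $s\ge1$. The extension contributes at most $C\eta$ to $D_0+\Gamma$. After subdividing the segments the new map is polygonal, and its values of $D_0$, $\Gamma$ and $H_0$ differ from those of $u$ by at most $C\eta$. This proves the claim.

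\smallskip\noindent\emph{Step 2: Replacing jumps by zeros and poles.}
Let $u$ be polygonal, and discard the segments across which it does not jump. We omit the index $k$. Orient each segment $S$ so that $u^+$ is the trace on its left. Choose numbers $\nu_S>0$ with $\sum\nu_S<\nu$, and divide $S$ into $N_S=\lfloor\nu_S/\e\rfloor$ equal cells. In each cell $T$ take the concentric interval of length $\frac1{2\pi}\int_T\theta\,d\mathcal H^1$, and let $Z$ be the union of these intervals. Define
\[
V(z)=\frac1{2\pi}\int_\Sigma\frac{2\pi\mathbf 1_Z(\zeta)-\theta(\zeta)}{\zeta-z}\,d\zeta,\qquad w=ue^V,\qquad\m=\Phi(w).
\]
By the Plemelj formula, $V^+-V^-=i(2\pi\mathbf 1_Z-\theta)$. So $w$ has no jump across $\Sigma$, and it is locally Lipschitz outside a finite set. There it satisfies $w_{\bar z}=bw$, where $b=\bar u\,u_{\bar z}$ is computed from the approximate gradient. The function $b$ is bounded and compactly supported, and $|b|=|\nabla u|/2$. Consequently
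\begin{equation}\label{eq:upD}
2\int e_-=2\int(1-m_3^2)|b|^2\le D_0(u),\qquad m_3=\tanh\re V .
\end{equation}

Let $\omega=b*\frac1{\pi z}$. It is continuous, vanishes at infinity, and $\nabla\omega\in L^2$. The function $we^{-\omega}$ is holomorphic outside a finite set and has a finite nonzero limit at infinity. Since the singularities of $V$ are logarithmic, it is rational. It has at most a simple pole at the initial point of each interval of $Z$, poles of bounded order at the vertices of $\Sigma$, and no others. It follows that $D(\m)<\infty$. The homotopy $\Phi(we^{-t\omega})$, $0\le t\le1$, shows that for large $k$
\begin{equation}\label{eq:upN}
0\le-Q(\m)\le\sum N_S+C\le N_k .
\end{equation}

\smallskip\noindent\emph{Step 3: Anisotropy and DMI.}
The density of $V$ has mean zero on each cell. So a cell at distance $d\ge\e$ from $z$ contributes $O(\e^2/d^2)$ to $V(z)$. Therefore $|V|\le C\e/\dist(z,\Sigma)$ when $\dist(z,\Sigma)\ge\e$, and $|V|\le C\e/|z|^2$ for large $|z|$. In particular $\m\in\W$, $w\to u$ almost everywhere, and
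\begin{equation}\label{eq:tail}
\frac1\e\int_{\dist(z,\Sigma)>L\e}m_3^2\le\frac CL\qquad(L\ge1).
\end{equation}

Blow up at the center of a cell containing a fixed interior point of $S$. Use coordinates in which $S$ is real and the cells have length one. By the bound above, the sum over cells is dominated by a convergent series, and the other segments contribute $o(1)$. Euler's product formula shows that $\re V\to\ln|W|$ off the real axis, where
\[
W(z)=\frac{\sin(\pi z-\theta/4)}{\sin(\pi z+\theta/4)}
\]
and $\theta$ is evaluated at the chosen point. For $p=e^{i\theta/2}$ and $q=\bar p$ we have $|p-q|=|[u]|$ and
\[
\frac{W-p}{W-q}=e^{2\pi iz+i\theta/2}.
\]
Thus $W$ maps a period strip bijectively onto the Riemann sphere minus $\{p,q\}$. Changing variables and using \eqref{eq:g1}, the integral of $\Phi_3(W)^2$ over this strip is $\gamma(|[u]|)^2/(2\pi)$. Dominated convergence and \eqref{eq:tail} yield
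\begin{equation}\label{eq:upA}
\frac{A(\m)}\e\longrightarrow\sum_S\frac{\Gamma_S^2}{2\pi\nu_S},\qquad \Gamma_S^2=\mathcal H^1(S)\int_S\gamma(|[u]|)^2\,d\mathcal H^1 .
\end{equation}

The first term in \eqref{eq:h2} has integral zero, because $V=O(|z|^{-2})$. Hence
\begin{equation}\label{eq:upH}
H(\m)=-2\int(1-m_3^2)\im(w\bar b)\longrightarrow-2\int\im(u\bar b)=H_0(u).
\end{equation}
For the last equality, note that $-2\im(u\bar b)$ is the absolutely continuous part of $\curl u$, and that $\curl u$ has total mass zero.

\smallskip\noindent\emph{Step 4: Conclusion.}
In view of \eqref{eq:upN}, we can reach the degree $-N_k$ by adding distant bimerons as in \eqref{eq:sub}. This increases $\E_\e$ by an arbitrarily small amount. Now take $\nu_S$ proportional to $\Gamma_S$, let $\sum\nu_S\uparrow\nu$, and subdivide the segments so that $\sum\Gamma_S\to\Gamma(u)$. By \eqref{eq:upD}, \eqref{eq:upA} and \eqref{eq:upH}, the upper limit in the proposition is at most $\F_\nu(u)$. Step~1 completes the proof.
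\end{proof}

\section{Energy lower bound}\label{s:low}

Along a sequence $(\e_k,\m_k)$ we omit the index $k$ from $g_\e$, $e_\pm$, $h$ and $w$.

\subsection{Lower bound for the anisotropy term}

For measures $\alpha,\lambda\ge0$, we define $\sqrt{\alpha\lambda}$ by taking the geometric mean of their densities with respect to $\alpha+\lambda$.

\begin{prop}\label{p:core}
Let $\Omega\subset\R^2$ be open, let $\e_k\to0$, and let $\m_k\in H^1_\loc(\Omega;\Sp^2)$ satisfy $\sup_k\int_\Omega(g_\e+e_-)<\infty$. Along a subsequence, $\m_k$ converges in $L^1_\loc$ to some $u\in SBV_\loc(\Omega;\Sp^1)$, and $m_3^2/\e\rightharpoonup\alpha$, $\e e_+/2\rightharpoonup\lambda$ as measures. Moreover:
\begin{enumerate}
\item[(a)] $\partial^-\m_k$ converges weakly in $L^2$ to a field of modulus $|\nabla u|/2$;
\item[(b)] $\gamma(|[u]|)\,\HJ\le\sqrt{\alpha\lambda}$;
\item[(c)] $F_ww_z\rightharpoonup\frac12\bar n\,[f(u)]\,\HJ$ for every entropy $F$ with trace $f$, and $h\rightharpoonup-n\wedge[u]\,\HJ$;
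\item[(d)] $\e\beta(\m_k)e_+\rightharpoonup2\bar\beta\lambda$ for every $\beta\in C(\Sp^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Extract $\alpha$ and $\lambda$. Since $\e\|\nabla\m_k\|_{L^2}\to0$, Lemma~\ref{l:equi} gives (d) for $\beta\in C^1$. The general case follows by uniform approximation.

Let $F$ be an entropy. By \eqref{eq:cr} and \eqref{eq:ent}, $\partial_z[\chi F(\m_k)]$ is bounded in $L^1$ for every $\chi\in C_c^\infty(\Omega)$. We recover $\chi F(\m_k)$ from this derivative by convolution with the locally integrable kernel $1/(\pi\bar z)$. So $F(\m_k)$ is precompact in $L^1_\loc$. Apply this to $F_{\pm1}$, which satisfy
\begin{equation}\label{eq:F1}
|F_1(\m)-m'|+|F_{-1}(\m)-\overline{m'}|\le C|m_3| .
\end{equation}
As $m_3\to0$ in $L^2$, a subsequence of $\m_k$ converges to an $\Sp^1$-valued map $u$. Both $\partial_zu$ and $\partial_z\bar u$ are measures, so $u\in BV_\loc$.

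We may assume that $\partial^-\m_k$ converges weakly in $L^2$. The limit is tangent to $\Sp^2$ at $u$, and we write it as $d\Phi(u)(iu\bar\xi)$ with $\xi\in L^2(\Omega;\C)$. Its modulus is $|\xi|$. Passing to the limit in \eqref{eq:cr} and using \eqref{eq:ent},
\[
F_ww_z\rightharpoonup T_f:=\partial_z(f\circ u)-\dot f(u)\,\xi .
\]
For $F=F^f$ and $\tau>0$, Lemma~\ref{l:ent} gives
\begin{equation}\label{eq:young}
2|F^f_ww_z|\le\tau\frac{m_3^2}\e+\frac\e\tau\beta_f(\m)e_+ .
\end{equation}
By (d), $2|T_f|\le\tau\alpha+\tau^{-1}\|f\|^2\lambda$ for all $\tau$. Hence $|T_f|\le\|f\|\sqrt{\alpha\lambda}$.

We now separate the diffuse part from the jump part, as in the proof of the $SBV$ closure theorem \cite[Chapter~4]{AFP}. The diffuse part of $Du$ is $iu\,(\vartheta_1,\vartheta_2)$ with real measures $\vartheta_j$, where $u$ denotes the precise representative. Put $\vartheta=(\vartheta_1-i\vartheta_2)/2$. The chain rule in $BV$ gives
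\[
T_f=\dot f(u)(\vartheta-\xi\,dx)+\tfrac12\bar n\,[f(u)]\,\HJ .
\]
The two terms are mutually singular, so each has variation at most $\|f\|\sqrt{\alpha\lambda}$. Take the supremum over the countably many $f$ with rational coefficients and $\|f\|\le1$. The first formula in \eqref{eq:g2} gives (b). The second forces $\vartheta=\xi\,dx$. Thus $Du$ has no Cantor part and $|\xi|=|\nabla u|/2$. This proves (a) and the first half of (c). The second half follows from \eqref{eq:h1}.
\end{proof}

\subsection{Lower bound for the DMI term}

Proposition~\ref{p:core} does not see bimerons which are thinly spread over a large region. We show that they gain a negligible amount. From now on we fix a nonzero $\chi\in C_c^\infty(B_1;[0,1])$.

\begin{lem}\label{l:dilute}
Let $0<\e\le1$ and $\m\in H^1(B_1;\Sp^2)$. Put $M=\int_{B_1}g_\e$ and $P=\int_{B_1}e_-$. For every $\delta>0$,
\[
\Big|\int\chi h\Big|\le\delta M+C_\delta\Lambda,\qquad\Lambda=M^{4/3}+\e M+P .
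\]
\end{lem}

\begin{proof}
We first find $p\in\Sp^1$ such that
\begin{equation}\label{eq:poinc}
\|\m-p\|^2_{L^2(B_1)}\le C\Lambda .
\end{equation}
Let $v$ be $m_1$ or $m_2$ minus its mean value. By \eqref{eq:cr}, \eqref{eq:ent} and \eqref{eq:F1}, $\nabla v$ is the sum of a term with $L^1$ norm at most $CM$ and a term with $H^{-1}$ norm at most $C(\e M+P)^{1/2}$. Bogovskii's operator \cite[\S III.3]{Galdi} provides a field $Y\in W_0^{1,4}(B_1)$ with $\operatorname{div}Y=v$ and $\|Y\|_{W^{1,s}}\le C\|v\|_{L^s}$ for $s=2,4$. Since $|v|\le2$, we have $\|Y\|_{L^\infty}\le C\|v\|_{L^2}^{1/2}$. Testing $\nabla v$ against $Y$ gives
\[
\|v\|_{L^2}^2\le CM\|v\|_{L^2}^{1/2}+C(\e M+P)^{1/2}\|v\|_{L^2},
\]
so $\|v\|_{L^2}^2\le C\Lambda$. Also $\|m_3\|^2_{L^2}\le\e M$. As $|\m|=1$, \eqref{eq:poinc} holds for a point $p\in\Sp^1$ nearest to the mean value of $m'$.

By \eqref{eq:g2} there is a trigonometric polynomial $f$ with $\|f\|\le\delta$ and $\dot f(p)=ip$. We obtain it by rotation from the case $p=1$, so the constants below depend only on $\delta$. Let $F=F^0-F^f-c$, with the constant $c$ chosen so that $F(p)=0$. By \eqref{eq:ent} we have $dF(p)=0$. Integrating \eqref{eq:cr} against $\chi$,
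\[
\Big|\int\chi F_ww_z\Big|\le C_\delta\int_{B_1}\big(|\m-p|^2+|\m-p|\sqrt{e_-}\big)\le C_\delta\Lambda .
\]
Next, \eqref{eq:young} with $\tau=\delta$ and Lemma~\ref{l:equi} give
\[
2\int\chi|F^f_ww_z|\le\delta M+C_\delta\,\e\big(P+\|\m-p\|_{L^2}\|\nabla\m\|_{L^2}\big)\le\delta M+C_\delta\Lambda,
\]
because $\e^2\|\nabla\m\|^2_{L^2}\le4\e M+2P$. Finally $\int|m_3|\sqrt{e_-}\le\Lambda$, and \eqref{eq:h1} concludes the proof.
\end{proof}

Let $\e\le r\le1$, and let $U\subset\R^2$ be measurable. Apply the lemma to $\m(a+r\,\cdot)$ with parameter $\e/r$, and integrate over $a\in U$. With $\chi_r=\chi(\cdot/r)/(r^2\int\chi)$ and $\eta=\sup_{a\in U}\int_{B_1(a)}g_\e$, we obtain
\begin{equation}\label{eq:dilute}
\Big|\int(\mathbf 1_U*\chi_r)\,h\Big|\le\Big[C\delta+C_\delta\Big(\Big(\frac\eta r\Big)^{1/3}+\frac\e r+r\Big)\Big]\int_{\R^2}(g_\e+e_-).
\end{equation}

\subsection{Lower bound for the full energy}

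\begin{prop}\label{p:low}
Let $\e_k\to0$, $\e_kN_k\to\nu\in(0,\infty)$ and $\m_k\in\W_{-N_k}$. Then $\liminf\E_{\e_k}(\m_k)\ge-G(\nu)$. If $\E_{\e_k}(\m_k)\to-G(\nu)$, then the conclusion of Theorem~\ref{t:shape}(i) holds with $\m_k$ in place of $\tilde\m_k$.
\end{prop}

\begin{proof}
We may assume that $\E_{\e_k}(\m_k)\le0$ and that these numbers converge. By \eqref{eq:apriori}, $\int(g_\e+e_-)$ is bounded. By \eqref{eq:epm}, $\frac\e2\int e_+\to2\pi\nu$.

We choose sequences of centers $x_k^1,x_k^2,\dots$ inductively. Given the first $J\ge0$ of them, let
\[
U_k^{J,R}=\R^2\setminus\bigcup_{j\le J}B_R(x_k^j),\qquad
\eta_J=\lim_{R\to\infty}\limsup_{k\to\infty}\sup_{a\in U_k^{J,R}}\int_{B_1(a)}g_\e .
\]
If $\eta_J=0$ we stop. Otherwise, along a subsequence, we choose $x_k^{J+1}$ diverging from the previous centers, with $\int_{B_1(x_k^{J+1})}g_\e\ge\eta_J/2$. If the process does not stop, then $\sum\eta_J<\infty$, and we pass to a diagonal subsequence.

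Proposition~\ref{p:core}, applied to $\m_k(x_k^j+\cdot)$, gives $u^j\in\mathcal X$ and measures $\alpha^j,\lambda^j$. Write $\lambda^j(\R^2)=2\pi\nu_j$. Then $\sum\nu_j\le\nu$, and (b) gives
\begin{equation}\label{eq:CS}
\Gamma(u^j)^2\le\big(\sqrt{\alpha^j\lambda^j}(\R^2)\big)^2\le2\pi\nu_j\,\alpha^j(\R^2).
\end{equation}
In particular $\sum|H_0(u^j)|<\infty$. Use (c) near the centers, and \eqref{eq:dilute} with $U=U_k^{J,R}$. Letting $k\to\infty$, $R\to\infty$, $J\to\infty$, $r\to0$ and $\delta\to0$ in this order, we get $H(\m_k)\to\sum_jH_0(u^j)$. If $\nu_j=0$, then $H_0(u^j)=0$. Hence (a), \eqref{eq:CS} and Lemma~\ref{l:G} yield
\begin{align*}
\lim\E_{\e_k}(\m_k)&\ge\sum_j\big(D_0(u^j)+\alpha^j(\R^2)+H_0(u^j)\big)\\
&\ge\sum_{\nu_j>0}\F_{\nu_j}(u^j)\ge-\sum_{\nu_j>0}G(\nu_j)\ge-\frac{G(\nu)}\nu\sum_j\nu_j\ge-G(\nu).
\end{align*}

Suppose that equality holds throughout. Since $G(\nu)>0$, some $\nu_j$ is positive. For this $j$, the map $u=u^j$ minimizes $\F_{\nu_j}$, and $G(\nu_j)/\nu_j=G(\nu)/\nu$. The last part of Lemma~\ref{l:G} forces $\nu_j=\nu$. No mass is lost, so after translation $\e e_+/2\to\lambda^j$ narrowly. Equality in \eqref{eq:CS} shows that $\alpha^j$ and $\lambda^j$ are multiples of $\gamma(|[u]|)\HJ$. Since $\int e_-$ is bounded, this identifies the limit of $|\nabla\m_k|^2/(8\pi N_k)$.
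\end{proof}

\section{The sharp topological bound and crystallization}\label{s:chain}

In this section the degrees are arbitrary.

\begin{prop}\label{p:chain}
Let $\sigma_k\to0$, $N_k\ge1$ and $\m_k\in\W_{-N_k}$. Then
\[
\liminf_{k\to\infty}\frac{E_{\sigma_k}(\m_k)-4\pi N_k}{\sigma_k^2N_k}\ge-2\pi .
\]
If this ratio tends to $-2\pi$, the conclusion of Theorem~\ref{t:shape}(ii) holds.
\end{prop}

The chain $\mathfrak R_\phi\m_*$ solves the Riccati equation
\[
w'=X_\phi(w),\qquad X_\phi(w)=\frac i2\big(1-e^{-2i\phi}w^2\big).
\]
The corresponding vector field $\boldsymbol X_\phi=d\Phi(w)X_\phi$ on $\Sp^2$ is smooth, and $|m_3|\le|\boldsymbol X_\phi(\m)|\le1$. We measure the failure of this equation by
\[
\Psi_\e=\min\Big\{g_\e,\ \frac1\e\min_\phi|\e\,\partial^+\m-\boldsymbol X_\phi(\m)|^2\Big\}.
\]

\subsection{A local inequality and its equality case}

\begin{lem}\label{l:local}
Let $\e_k\to0$ and $\m_k\in H^1(B_1;\Sp^2)$. Suppose that $M_k=\int_{B_1}g_\e>0$ and $P_k=\int_{B_1}e_-=o(M_k)$. Then
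\[
\liminf_{k\to\infty}\frac1{M_k}\int\chi\,(g_\e+h)\ge0 .
\]
If $\int\chi\,(g_\e+h)=o(M_k)$, then $\int\chi\Psi_\e=o(M_k)$.
\end{lem}

\begin{proof}
We may assume that $M_k$ converges in $[0,\infty]$. If $M_k\to0$, then $\int\chi h=o(M_k)$ by Lemma~\ref{l:dilute}. If $M_k\to\infty$, the same is true, because \eqref{eq:h2} gives $|\int\chi h|\le C+C\sqrt{P_k}$. Since $0\le\Psi_\e\le g_\e$, both claims follow in these two cases.

In the remaining case Proposition~\ref{p:core} applies. The limit of $g_\e+h$ is $\alpha+\lambda-n\wedge[u]\,\HJ$. It is nonnegative, because
\[
n\wedge[u]\,\HJ\le|[u]|\,\HJ\le2\gamma(|[u]|)\,\HJ\le2\sqrt{\alpha\lambda}\le\alpha+\lambda .
\]
This proves the first claim.

For the second claim we work in $\{\chi>0\}$, where all these inequalities are now equalities. By Lemma~\ref{l:gamma} we have $[u]=2in$ and $\alpha=\lambda=\HJ$. Thus at $\mathcal H^1$-almost every $x\in J_u$ there is an angle $\phi(x)$ such that
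\[
n=ie^{i\phi(x)},\qquad u^\pm=\mp e^{i\phi(x)} .
\]
Along a subsequence $\Psi_\e\rightharpoonup\psi\,\HJ$, with $0\le\psi\le2$. We must show that $\psi=0$.

For an angle $\phi$ and an integer $L\ge1$, take
\[
f(p)=-2ie^{i\phi}\sum_{\ell\text{ odd},\ |\ell|<2L}a_{|\ell|}\,(e^{-i\phi}p)^\ell .
\]
Then $\|f\|^2=s_L:=4(a_1+a_3+\dots+a_{2L-1})$, and $s_L\to\gamma(2)^2=1$ by \eqref{eq:g1}. Summing the geometric series in Lemma~\ref{l:ent} gives
\[
|K_fX_\phi-1|=\kappa_L:=\min(|w|,1/|w|)^{2L}.
\]
Consider the square
\[
\Delta=\frac{m_3^2}\e\,|\e K_fw_z-1|^2=\frac{m_3^2}\e+\e\beta_f(\m)e_+-2\re(F^f_ww_z).
\]
By (c) and (d), it converges to the measure with density $1+s_L-\re(\bar n[f(u)])$ with respect to $\HJ$. At a given $x$ this density is continuous in $\phi$, and it equals $1-s_L$ for $\phi=\phi(x)$.

Let $0<\eta<1$. Off the equator put $y=\e w_z/X_\phi(w)$, so that $\e^2e_+=|\boldsymbol X_\phi|^2|y|^2$ and $\e K_fw_z=K_fX_\phi\,y$. Where $|m_3|\ge\eta$, the inequality $|y-1|\le|K_fX_\phi y-1|+\kappa_L|y|$ gives
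\[
\Psi_\e\le\e^{-1}|\boldsymbol X_\phi|^2|y-1|^2\le2\eta^{-2}\Delta+2\kappa_L^2\,\e e_+ .
\]
Next, $1\le2|K_fX_\phi y-1|^2+8|y|^2$ and $|m_3|\le|\boldsymbol X_\phi|$ imply $g_\e\le2\Delta+9\e e_+$. This also holds where $m_3=0$. Altogether,
\[
\Psi_\e\le2\eta^{-2}\Delta+9\big(\kappa_L^2+\mathbf 1_{|m_3|<\eta}\big)\e e_+ .
\]
Pass to the limit using (d), for all rational $\phi$, and then let $\phi\to\phi(x)$. Almost everywhere on $J_u$ we find
\[
\psi\le2\eta^{-2}(1-s_L)+C\int_{\Sp^2}\kappa_L^2+C\eta .
\]
Letting $L\to\infty$ and then $\eta\to0$ gives $\psi=0$.
\end{proof}

\subsection{From windows to the plane}

\begin{proof}[Proof of Proposition~\ref{p:chain}]
We may assume that $E_{\sigma_k}(\m_k)\le4\pi N_k$. By \eqref{eq:resc} and \eqref{eq:apriori},
\begin{equation}\label{eq:bounds}
\int e_-\le C\sigma_k^2N_k,\qquad 2\pi N_k\le\int g_1\le CN_k .
\end{equation}
Since $\int g_1=A+2\pi N_k+\frac12\int e_-$, we also have
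\begin{equation}\label{eq:red}
\frac{E_{\sigma_k}(\m_k)-4\pi N_k}{\sigma_k^2}+2\pi N_k\ge\int(g_1+h).
\end{equation}

\smallskip\noindent\emph{Step 1: Averaging.}
For $a\in\R^2$ consider the map $\m_k(a+\cdot/\sigma_k)$ on $B_1$, with the parameter $\e=\sigma_k$. Let $M(a)$ and $P(a)$ be its integrals of $g_\e$ and $e_-$. When $M(a)>0$, put
\[
Y_1=\frac1M\int\chi\,(g_\e+h),\qquad Y_2=\frac1M\int\chi\Psi_\e,\qquad Y_3=\frac PM .
\]
Choose $a$ at random with density proportional to $M(a)$. Let $\bar\chi>0$ be the mean value of $\chi$ on $B_1$. By scaling and Fubini's theorem,
\[
\mathbb EY_1=\bar\chi\,\frac{\int(g_1+h)}{\int g_1},\qquad
\mathbb EY_2=\bar\chi\,\frac{\int\Psi_1}{\int g_1},\qquad
\mathbb EY_3\le\frac{\int e_-}{\sigma_k\int g_1}\to0,
\]
where the integrals refer to $\m_k$ on $\R^2$. Also $|Y_1|\le C(1+Y_3)$ and $0\le Y_2\le1$.

By Lemma~\ref{l:local}, for every $\delta>0$ there is $\eta>0$ with the following property. If $\e\le\eta$ and $Y_3\le\eta$, then $Y_1\ge-\delta$; if in addition $|Y_1|\le\eta$, then $Y_2\le\delta$. It follows that the negative part of $Y_1$ tends to zero in expectation. Thus $\int(g_1+h)\ge-o(N_k)$, and \eqref{eq:red} gives the lower bound.

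Assume from now on that the ratio tends to $-2\pi$. Then $\mathbb EY_1\to0$, so $\mathbb E|Y_1|\to0$, and therefore $\mathbb EY_2\to0$. Hence
\begin{equation}\label{eq:small}
\int_{\R^2}(\Psi_1+e_-)=o(N_k).
\end{equation}

\smallskip\noindent\emph{Step 2: Local limits.}
Fix a smooth $\beta\ge0$ on $\Sp^2$, with integral $1$ and support in $\{m_3<-9/10\}$. By \eqref{eq:chain}, $\beta(\m_*)$ is supported in the unit disks centered at $2\pi\Z$, and each of these disks carries mass $1$ for $\beta(\m_*)e_+(\m_*)\,dx$. Let
\[
\mu_k=\beta(\m_k)e_+\,dx,\qquad t_k(x)=\mu_k(B_1(x)).
\]
The degree formula $\int\beta(\m_k)(e_+-e_-)=N_k$ gives $\int t_k\ge\pi N_k$.

Suppose that points $x_k$ satisfy $t_k=t_k(x_k)>0$ and
\begin{equation}\label{eq:typ}
\int_{B_1(x_k)}g_1=O(t_k),\qquad\int_{B_L(x_k)}(\Psi_1+e_-)=o(t_k)\quad\text{for every }L .
\end{equation}
We claim that a subsequence of $\m_k(x_k+\cdot)$ converges in $H^1_\loc$ to $(\mathfrak R_\phi\m_*)(\cdot-a)$, for some $\phi$ and some $|a|<2$.

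The definition of $\Psi_1$ gives $e_+\le2+2\Psi_1$. Since $\beta\le Cm_3^4$, the Sobolev inequality yields
\[
t_k\le C\int_{B_1(x_k)}m_3^4+o(t_k)\le C\min(1,t_k^2)+o(t_k).
\]
So $t_k$ is bounded above and away from zero. Thus, after translation, $\Psi_1+e_-\to0$ in $L^1_\loc$, and $|\nabla\m_k|^2$ is locally equi-integrable.

Let $\m$ be a weak $H^1_\loc$ limit. Then $\partial^-\m=0$. The minors $\partial_1\m_k\times\partial_2\m_k$ converge in distributions, and hence weakly in $L^1_\loc$ by equi-integrability. By \eqref{eq:epm} the local Dirichlet energies converge, so $\m_k\to\m$ strongly in $H^1_\loc$. The limit is Lipschitz, satisfies $\Psi_1=0$, and has $\int_{B_1}\beta(\m)e_+>0$.

It follows that $\m=\Phi(w)$ with $w$ meromorphic and nonconstant, so $g_1>0$ almost everywhere. The condition $\Psi_1=0$ then says that $|2w'-i|=|w|^2$. The meromorphic function $(2w'-i)/w^2$ has modulus one, and is therefore constant. Hence $w'=X_\phi(w)$ for a single angle $\phi$, and integration gives
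\[
w(z)=ie^{i\phi}\tan\big(e^{-i\phi}(z-a)/2\big).
\]
As $\beta(\m)$ does not vanish identically on $B_1$, we can choose $|a|<2$. This proves the claim.

\smallskip\noindent\emph{Step 3: Counting.}
We may assume $R\ge4$. Call $a$ a \emph{site} if \eqref{eq:site} holds. Choose $x$ at random with density proportional to $t_k(x)$. By Fubini's theorem, \eqref{eq:bounds} and \eqref{eq:small}, the expectation of $t_k(x)^{-1}\int_{B_1(x)}g_1$ is bounded, and that of $t_k(x)^{-1}\int_{B_L(x)}(\Psi_1+e_-)$ tends to zero for each $L$. Hence $x$ lies within distance $2$ of a site with probability tending to one. Indeed, otherwise Markov's inequality would provide, along a subsequence, points $x_k$ that satisfy \eqref{eq:typ} and contradict Step~2.

Let $\{a_j\}$ be a maximal family of sites at mutual distances at least $1$. Every $x$ within distance $2$ of a site lies in some $B_3(a_j)$. Therefore
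\[
(1-o(1))\pi N_k\le\sum_j\int_{B_3(a_j)}t_k\le\pi\sum_j\mu_k(B_4(a_j)).
\]
For the chain the corresponding mass of $B_4$ is $1$. So $\mu_k(B_4(a_j))\le1+\omega(\delta)$, where $\omega(\delta)\to0$ as $\delta\to0$. The family thus has at least $(1-o(1))N_k/(1+\omega(\delta))$ elements. Sites for a smaller $\delta$ are also sites for the given one, so the factor $1+\omega(\delta)$ can be removed.
\end{proof}

\section{Existence of minimizers and proofs of the theorems}\label{s:exist}

\begin{proof}[Proof of Theorems~\ref{t:energy} and~\ref{t:shape}]
Put $b_\sigma(N)=4\pi N-I_\sigma(N)>0$. If $\sigma\to0$ and $\sigma^2N\to\nu\in(0,\infty)$, then \eqref{eq:resc} and Propositions~\ref{p:up} and~\ref{p:low} show that $b_\sigma(N)\to G(\nu)$. They also prove Theorem~\ref{t:shape}(i), and in particular that $\F_\nu$ has a minimizer. By Lemma~\ref{l:G}, $G(\nu)/\nu$ is then strictly increasing.

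Next let $\nu=\e N$ be small, and let $\m\in\W_{-N}$ satisfy $\E_\e(\m)\le0$. By \eqref{eq:apriori} we have $\int(g_\e+e_-)\le C\nu$. Apply \eqref{eq:dilute} with $U=\R^2$ and $r=\sqrt\nu$, noting that $\e\le\nu$. This gives
\[
-\E_\e(\m)\le|H(\m)|\le(C\delta+C_\delta\nu^{1/6})\,\nu .
\]
Hence $b_\sigma(N)=o(\sigma^2N)$ as $\sigma^2N\to0$. Letting $\sigma\to0$ at fixed $\nu$, we also get $G(\nu)=o(\nu)$ as $\nu\to0$.

Finally let $\sigma^2N\to\infty$. For fixed $\nu$ put $N_0=\lfloor\nu/\sigma^2\rfloor$. By \eqref{eq:sub} we have $b_\sigma(N)\ge\lfloor N/N_0\rfloor\,b_\sigma(N_0)$. So the lower limit of $b_\sigma(N)/(\sigma^2N)$ is at least $G(\nu)/\nu$. Lemma~\ref{l:G} and Proposition~\ref{p:chain} now show that this ratio tends to $2\pi$. The second part of Proposition~\ref{p:chain} then gives Theorem~\ref{t:shape}(ii).

Every sequence $(\sigma_k,N_k)$ with $\sigma_k\to0$ has a subsequence in one of these three regimes. Since $G$ is continuous, \eqref{eq:main} follows. It implies \eqref{eq:sharp}, because $\sup_\nu G(\nu)/\nu=2\pi$.
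\end{proof}

For existence we use the usual concentration-compactness criterion; compare \cite{LY,DIL}.

\begin{lem}\label{l:cc}
Let $\sigma$ be small and $N\ge1$. If $I_\sigma(N)<I_\sigma(N_1)+I_\sigma(N-N_1)$ for every $N_1\in\Z\setminus\{0,N\}$, then $I_\sigma(N)$ is attained.
\end{lem}

\begin{proof}
Take a minimizing sequence $\m_k$ of maps which are constant near infinity. The densities $|\nabla\m_k|^2+m_{k,3}^2$ are bounded in $L^1$. We apply Lions' alternative to them, as in the proof of \cite[Proposition~6.1]{DIL}.

Suppose they vanish. By Poincar\'e's inequality, the averages of $\m_k$ over disks of radius at most $1$ are uniformly close to $\Sp^2$. Projecting these averages onto $\Sp^2$ does not change the degree \cite{BN}. For radius $1$ the projected map stays near the equator, so $N=0$, a contradiction.

Suppose dichotomy occurs. The cut-off construction of \cite{DIL} then splits $\m_k$ into two maps. Their degrees add up to $-N$, and their energies are bounded away from zero and add up to $I_\sigma(N)+o(1)$. If one degree is zero, this contradicts the definition of $I_\sigma(N)$. Otherwise it contradicts the hypothesis.

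So the densities are tight after translations. Let $\m\in\W_{-N_1}$ be a weak limit. Tightness implies the convergence of $A+H$. By \eqref{eq:epm}, both $D+4\pi Q$ and $D-4\pi Q$ are weakly lower semicontinuous. Hence
\[
I_\sigma(N)\ge E_\sigma(\m)+4\pi|N-N_1| .
\]
By \eqref{eq:sub} this forces $N_1=N$, and $\m$ is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Choose integers $N_0=N_0(\sigma)\ge1$ with $\sigma^2N_0\to\nu$, and let
\[
\mathcal N=\{N\ge1\colon I_\sigma(N)\le I_\sigma(N_0)\}.
\]
By \eqref{eq:crude} and \eqref{eq:sub}, every element of $\mathcal N$ is at most $N_0/(1-4\sigma^2)$. Let $N=N_\sigma$ be the smallest minimizer of $I_\sigma(N)/N$ in $\mathcal N$.

Suppose that $I_\sigma(N)\ge I_\sigma(N_1)+I_\sigma(N_2)$ for nonzero integers with $N_1+N_2=N$. Then $|N_1|$ and $|N_2|$ belong to $\mathcal N$, so
\[
I_\sigma(N_j)\ge|N_j|\,I_\sigma(N)/N\qquad(j=1,2).
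\]
Adding these inequalities gives $|N_1|+|N_2|\le N$, and so $0<N_j<N$. Both inequalities are then strict by the choice of $N$, which is a contradiction. By Lemma~\ref{l:cc}, $I_\sigma(N_\sigma)$ is attained.

It remains to locate $N_\sigma$. We have $\limsup\sigma^2N_\sigma\le\nu$ and $b_\sigma(N_\sigma)/N_\sigma\ge b_\sigma(N_0)/N_0$. By \eqref{eq:main},
\[
\frac{G(\sigma^2N_\sigma)}{\sigma^2N_\sigma}\ge\frac{G(\sigma^2N_0)}{\sigma^2N_0}-o(1).
\]
Since $G(\nu)/\nu$ is continuous and strictly increasing, we conclude that $\liminf\sigma^2N_\sigma\ge\nu$.
\end{proof}

\end{document}
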